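# Hopping between Hyperbolic Chaotic Attractors yields Every Logic Operation

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations and experiments have shown that the driven Murali–Lakshmanan–Chua circuit can act as an AND or OR gate by hopping between chaotic attractors. We prove that the same circuit, with the same parameters, additive inputs and sign read-out, computes *every* Boolean function of any number of inputs when its periodic drive is suitably shaped. One waveform serves for all functions of $N$ inputs, and the bias selects among them. The gate makes no errors on any clocked input stream, its second variable gives the complementary output, and its attractors are uniformly hyperbolic. The input amplitude $\varepsilon$ may be arbitrarily small, and the latency is $O(\ln(1/\varepsilon))$, which is the optimal order. We also show that gates which settle in bounded time from arbitrary states compute only threshold functions. Finally, we bound the error probability under white noise.

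**Keywords:** Chaos computing, Logic gates, Nonlinear circuits, Plykin attractor, Ensemble control

## Introduction

A nonlinear circuit can store a bit in the location of its attractor, and compute by moving between attractors. Murali, Sinha, Kohar, Kia and Ditto [1] demonstrated this in the Murali–Lakshmanan–Chua circuit [2]:

$$\dot x=y-g(x),\qquad \dot y=-ay-x+b+I+f(t). \tag{1}$$

Here $b$ is a bias, $I$ is the input signal, $f$ is a periodic drive, and

$$g(x)=c_1x-k\,\mathrm{sat}(x),\qquad \mathrm{sat}(x)=\tfrac12(|x+1|-|x-1|),\qquad k=c_1-c_2 .$$

We keep their values $a=1.015$, $c_1=-0.55$ and $c_2=-1.02$. Put $\Delta=1+ac_1$. The unforced circuit has stable rest states $\pm Z_*$, where $Z_*=(k/\Delta)(a,-1)\approx(1.080,-1.064)$. We call these the upper and lower wells.

With a sinusoidal drive, Ref. [1] obtained OR and AND from the sign of $x$, and their complements from the sign of $y$. Related schemes reach further functions by changing the read-out or processing the inputs. Ashokkumar et al. [3,4] obtained XOR, latches and multi-input gates. For XOR they read a third, central region of phase space as an output, following Storni et al. [5], and argued that two output regions do not suffice. Murali, Ditto and Sinha [6] obtained all the basic gates by transforming the inputs nonlinearly. Iterated nonlinear circuits contain infinitely many functions [7], and give all Boolean functions when combined with a block of digital AND gates [8].

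We show that none of these modifications is needed in Eq. (1). We also prove both the reliability of the gate and the chaos of its attractors, for which the evidence in [1,3,4] is numerical or experimental.

The logic inputs enter through a weighted sum $I$, so $b+I$ takes finitely many values. Write

$$b+I=\varepsilon\Delta v,\qquad v\in V,$$

where $V\subset[-1,1]$ is finite and $\varepsilon$ sets the amplitude. A *table* assigns to each $v\in V$ one of the outputs $0$, $1$ or *hold*, where hold repeats the previous output. Table 1 gives examples.

| Input set | $v$ | OR | AND | XOR | Latch |
|---|---|---|---|---|---|
| (0,0) | −1 | 0 | 0 | 0 | 0 |
| (0,1)/(1,0) | 0 | 1 | 0 | 1 | hold |
| (1,1) | 1 | 1 | 1 | 0 | 1 |

**Table 1.** Four tables for two inputs of equal weight.

We say that a state *reads 1 with margin* $\delta_0$ if $x\ge\delta_0$ and $y\le-\delta_0$. It *reads 0* if $x\le-\delta_0$ and $y\ge\delta_0$. Thus the sign of $x$ is the output and the sign of $y$ is its complement.

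**Theorem 1.** *For every table there are $C,\delta_0,\varepsilon_0>0$ with the following property. For each $0<\varepsilon<\varepsilon_0$ there is a smooth drive $f$, with $|f|\le C$ and period $T\le C\ln(1/\varepsilon)$, for which (i) and (ii) hold. They hold for every initial state within $\varepsilon$ of $\pm Z_*$ and every input stream that changes only at multiples of $T$.*

*(i) Throughout the second half of each period, the state reads the prescribed output with margin $\delta_0$. If that output equals the previous one, it does so throughout the period. Each period ends within $3\varepsilon$ of the corresponding rest state.*

*(ii) For each input level and each output compatible with it, the period map has a uniformly hyperbolic, mixing attractor of positive entropy. If the input is eventually constant, the orbit converges to the corresponding attractor, unless it lands exactly on one of three repelling periodic orbits.*

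The drive does not depend on the input stream. Give $N$ inputs weights proportional to $1,2,\dots,2^{N-1}$, and give each Boolean function its own bias, so that all the levels $b+I$ are distinct. Theorem 1 then yields the following.

**Corollary.** *For each $N$ and every sufficiently small input amplitude, one periodic drive makes Eq. (1) compute any of the $2^{2^N}$ Boolean functions by chaotic attractor hopping. The bias alone selects the function.*

These are existence results. The drive is not sinusoidal, and the inputs are clocked. We do not estimate the constants, and $C$ may be very large and $\delta_0$ very small. The chaotic fluctuations have size $O(\varepsilon)$ and ride on a periodic waveform of size $O(1)$.

## Quantifying the limits of speed and reliability

We first show that the latency in Theorem 1 has the best possible order, and that some restriction on the initial state is necessary.

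**Proposition 2.** *For any drive, suppose that two input levels, applied from the same state, give opposite outputs with margin $\delta_0$ at time $t$. Then $t\ge\ln(\delta_0/\varepsilon)/1.02$.*

*Proof.* The function $g$ is $1.02$-Lipschitz, so the difference $W$ of the two solutions obeys $\frac12\frac{d}{dt}|W|^2\le1.02|W|^2+2\varepsilon|W|$. Hence $2\delta_0\le|W(t)|\le2\varepsilon e^{1.02t}$. ∎

The next argument is in the spirit of the method of lower and upper solutions [9] and of Marino's theory of metastability [10].

**Proposition 3.** *Let $g$ be any Lipschitz function, $f$ any continuous drive, and $u_1<u_0$. Suppose that one solution with $b+I=u_0$ has $x<0$ for all $t\ge0$, and one with $b+I=u_1$ has $x>0$ for all $t\ge0$. Then for every $\tau$ there is a state on the segment joining their initial states whose solution with $b+I=u_1$ has $x<0$ at some time after $\tau$.*

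*Proof.* Let $(x_0,y_0)$ be the negative solution. Parametrize the segment by $\theta\in[0,1]$, starting at the negative end, and let $(x,y)$ be the $u_1$-solution from the point $\theta$. The differences $d=x-x_0$ and $e=y-y_0$ satisfy

$$\dot d=e+O(|d|),\qquad \dot e=-ae-d-(u_0-u_1).$$

If $d=\dot d=0$ at time $t'$, then $d=-\frac12(u_0-u_1)(t-t')^2+o((t-t')^2)$. So $d$ cannot touch zero from above. For $\theta>0$ we have $d(0)>0$, and the first zero of $d$, if there is one, is therefore simple.

The set of $\theta>0$ for which $d$ has a zero is thus open. It contains all small $\theta$, by the same expansion at $\theta=0$, and it omits $\theta=1$. Let $\theta_*$ be the least omitted value. As $\theta\uparrow\theta_*$, the first zero tends to infinity, since otherwise $d$ would have a zero at $\theta_*$. At that zero, $x=x_0<0$. ∎

Suppose that a gate with sign read-out settles in bounded time from every state in a convex set containing its attractors. By Proposition 3 its output is nondecreasing in $b+I$, so it computes a threshold function and cannot compute XOR. Theorem 1 avoids this obstruction because each clock period begins near a rest state.

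## Analytical Verification: Steering the Circuit

We show that the single drive $f$ can approximate arbitrary deformations of the states near each well, independently for each input level. Related approximation theorems are known for driftless control systems [11] and for flows of affine and ReLU fields [12]. In Eq. (1) there is one additive control and a dissipative drift, and the output signs must be preserved. We use the Lie saturation method of Jurdjevic and Kupka [13], and the main task is to undo the drift in both wells at once.

### Coordinates

The linear parts of Eq. (1) in the outer regions $|x|>1$ and the inner region $|x|<1$ are

$$A=\begin{pmatrix}-c_1&1\\-1&-a\end{pmatrix},\qquad B=A+kE_{11},$$

where $E_{ij}$ are the matrix units. The eigenvalues of $A$ are $-\kappa\pm i\Omega$, and those of $B$ are $\lambda$ and $-\mu$. We have

$$\kappa=0.2325,\quad \Delta=\kappa^2+\Omega^2=0.44175,\quad \lambda-\mu=0.005,\quad \beta:=\lambda\mu=0.0353 .$$

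Hence $\Omega\approx0.6227$, $\lambda\approx0.1904$ and $\mu\approx0.1854$. Put $m=\beta/\Delta\approx0.0799$, so that $Z_*$ has first coordinate $1+m$. Also put $\rho=e^{-\pi\kappa/\Omega}$ and $t_0=2\pi/\Omega$. Then $e^{t_0A/2}=-\rho\,\mathrm{Id}$.

For any smooth function $p(t)$, set

$$f=\ddot p+2\kappa\dot p+\Delta p,\qquad (x,y)=Z+(p,\ \dot p+c_1p)+\varepsilon v(1,c_1). \tag{2}$$

For constant $v$, Eq. (1) becomes $\dot Z=AZ+ke_1\,\mathrm{sat}(x)$, where $e_1=(1,0)$.

A *cell* is a pair consisting of a well and a level $v$. In each cell we write $Z=\pm Z_*+\varepsilon z$. In a lower cell, with $p=m+\varepsilon P(t)$ and $x\le1$, we have exactly

$$\dot z=Az+ke_1(z_1+v+P)_+ , \tag{3}$$

where $s_+=\max(s,0)$. In an upper cell, $\dot z=Az$ while $x\ge1$. We may enlarge $V$ so that $V=-V$. The symmetry $(x,y,v,f)\mapsto-(x,y,v,f)$ then exchanges the wells.

A *ramp* moves $p$ between two values in time $t_0$. It follows a fixed, strictly increasing smooth profile from 0 to 1, which has slope at most 1 and is flat at both ends.

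A *move* is a smooth drive $f_0+\varepsilon f_1$ on a fixed time interval, vanishing to infinite order at both ends. At the ends we measure $z$ with $p=0$. Consider a tuple $F$ of smooth maps of the plane, one for each cell. We call $F$ *attainable* if, for every closed disc $K$ and every $\delta>0$, some move has the following properties for all small $\varepsilon$.

- In each cell, the map from initial to final $z$ is within $\delta$ of $F$ in $C^1(K)$. Its second derivatives on $K$ are bounded independently of $\varepsilon$.
- Along the orbits from $K$, both $x$ and $-y$ keep the sign of the well, with a margin independent of $\varepsilon$.

Attainable tuples are closed under composition and under $C^1$ limits on compact sets. Waiting with $f=0$ attains $e^{tA}$ in all cells.

### Capture, dithering and area expansion

In an outer region with constant forcing, the displacement $\xi$ of $x$ from equilibrium obeys

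$$\ddot\xi+2\kappa\dot\xi+\Delta\xi=0. \tag{4}$$

Its energy $\mathcal E=\dot\xi^2+\Delta\xi^2$ satisfies $\dot{\mathcal E}=-4\kappa\dot\xi^2$.

**Lemma 4.** *The solution of (4) with $\xi(0)=-m$ and $\dot\xi(0)=\lambda$ has $\xi>-m$ for all $t>0$.*

*Proof.* Initially $\sqrt{\mathcal E/\Delta}=m\sqrt{1+\Delta/\mu^2}<3.8m$. The solution rises monotonically to zero and arrives with speed $w<3.8m\sqrt\Delta$. Measuring time from then, it equals $(w/\Omega)e^{-\kappa t}\sin\Omega t$. Its lowest value is $-(w/\sqrt\Delta)e^{-\kappa(\pi+\vartheta)/\Omega}$, where $\vartheta=\arctan(\Omega/\kappa)>1$. The exponential is below $0.22$, so this value exceeds $-0.84m$. ∎

Call a smooth function $\varphi$ *admissible* if $\varphi\ge0$, $0\le\varphi'\le1$ and $\varphi''\ge0$.

**Lemma 5.** *Let $\varphi$ be admissible, and let $\Psi^t_v$ be the flow of $Az+ke_1\varphi(z_1+v)$. For $t\ge0$, the tuple equal to $\rho^2\Psi_v^t(\rho^2z)$ in the lower cells and $\rho^4e^{tA}z$ in the upper cells is attainable.*

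*Proof.* By mixing $\varphi$ with $\ln(1+e^s)$ and taking a limit, we may assume that all its inequalities are strict. Fix $K$. Let $R$ exceed $|z_1+v|+1$ along all orbits from $K$ that follow $A$ for time $t_0$, then $\Psi_v$ for time $t$, then $A$ for time $t_0$.

Choose a smooth 1-periodic function $P$ as follows.

- It crosses $[-R,R]$ once in each direction, with speed $2/\varphi''(-P)$.
- It spends time $\varphi'(-R)$ above $R$, with $\int_0^1(P-R)_+=\varphi(-R)$.
- It spends the remaining time, $1-\varphi'(R)$, below $-R$. Near the integers it equals a constant below $-R$.

Comparing second derivatives, and values and slopes at $-R$, gives

$$\int_0^1(s+P(\theta))_+\,d\theta=\varphi(s),\qquad |s|\le R.$$

Ramp $p$ from $0$ to $m+\varepsilon P(0)$, apply $p=m+\varepsilon P(n\tau/t)$ for $0\le\tau\le t$, and ramp back. The upper cells stay in their outer region. In the lower cells, first-order averaging for Lipschitz fields shows that solutions of (3) converge uniformly to those of $\Psi_v$ as $n\to\infty$. They stay in the outer region during the ramps, each of which contributes a factor $\rho^2$.

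For large $n$, all zeros of $\sigma=z_1+v+P$ are simple, since $\dot z$ is bounded and $P$ crosses $[-R,R]$ rapidly. The resulting map is therefore smooth on $K$, and it does not depend on $\varepsilon$. During the dithering its derivative solves

$$\dot J=(A+k\mathbf 1_{\sigma>0}E_{11})J.$$

Let $\bar z$ be the averaged orbit. For any $\gamma>0$ and large $n$, the indicator lies between those of $P>-\bar z_1-v\pm\gamma$, whose local means are $\varphi'(\bar z_1+v\mp\gamma)$. Its time integrals thus converge uniformly to those of $\varphi'(\bar z_1+v)$. Integration by parts and Gronwall's inequality give uniform convergence of $J$ to $D\Psi_v$.

Finally, (2) gives $|x|,|y|>0.9$ throughout, with the required signs, for small $\varepsilon$. ∎

These moves always contract area in at least one well. The next move expands it in both.

**Lemma 6.** *There is an attainable tuple $z\mapsto L_\pm z+vd_\pm$ with $\det L_+>1$ and $\det L_->1$, where the sign labels the well.*

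*Proof.* Take $v=0$, and let $(x_\pm,y_\pm)$ be the orbits starting at $\pm Z_*$. We construct a drive that returns both exactly to their starting points after a long stay in the inner region. Since $y=\dot x+g(x)$, we have $y_->0$ whenever $x_-<0\le\dot x_-$. Likewise $y_+<0$ whenever $x_+\ge1$ and $\dot x_+<1.02$.

*Launch.* Prescribing $x_-(t)$ determines $f$. Raise $x_-$ monotonically, at speed below $1.01$, so that it reaches $-1$ with speed 1 along an unforced trajectory. Call this time $0$. Up to then the two orbits differ by $2Z_*$. So $\xi=x_+-1-m$ has $\xi(0)=m$ and $\dot\xi(0)=1$.

With $f=0$, the lower orbit continues as

$$x_-(t)=\frac{(1-\mu)e^{\lambda t}-(1+\lambda)e^{-\mu t}}{\lambda+\mu}.$$

It would reach zero at a time $t_*\in(1,1.02)$. Its speed exceeds $0.98$, because $\dot x_-^2-\beta x_-^2$ increases from $1-\beta$. While $\dot\xi>0$ and $t\le t_*$, Eq. (4) gives

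$$0.2<1-2\kappa t-\Delta(mt+t^2/2)\le\dot\xi\le e^{-2\kappa t}.$$

These bounds therefore hold on all of $[0,t_*]$.

*Kick.* At a time $t_1\in[0,t_*]$, apply an impulse that puts the lower orbit on the stable line $\dot x=-\mu x$ of the origin. It lowers both velocities equally. Let $w(t_1)$ be the speed at which the upper orbit first reaches $x=1$, with $w=0$ if it never does. Any such arrival occurs on the first downswing. A grazing contact excludes a later crossing, because $\mathcal E$ decreases. Hence $w$ is continuous.

For $t_1=0$, the kick leaves $\mathcal E=\mu^2+\Delta m^2$, so $w(0)<\mu$. For $t_1=t_*$, it leaves $\dot\xi\le e^{-0.465}-0.98<-0.35$ at some $\xi_1>0$. Since $\frac d{dt}\sqrt{\mathcal E}\ge-2\kappa|\dot\xi|$, the downswing satisfies

$$\sqrt{\mathcal E}\ge\sqrt{0.35^2+\Delta\xi_1^2}-2\kappa(\xi_1+m)\ge0.35\sqrt{1-4\kappa^2/\Delta}-2\kappa m>0.21$$

as long as $\xi\ge-m$. Because $\Delta m^2<0.003$, the orbit cannot turn before $\xi=-m$, and $w(t_*)>0.2>\mu$.

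Choose a compact interval in $(0,t_*)$ at whose ends $w-\mu$ has opposite signs. For $t_1$ in this interval, round the corner of $x_-(t)$ over a short time, continuously in $t_1$, so that its velocity passes between the incoming and outgoing values. This replaces the impulse by a smooth pulse. The difference of the two orbits obeys an equation containing $x_-$ but not $f$, so it changes uniformly little. The sign conditions and the sign change of $w-\mu$ survive. We can thus arrange $w=\mu-\gamma$ for arbitrarily small $\gamma>0$.

*Stay near the saddle.* In the inner region, $U=\dot x+\mu x$ obeys $\dot U=\lambda U+f$. When the upper orbit enters, $U_+=\gamma$ and $U_-=0$. A pulse of size $O(\gamma)$ in the next unit of time makes $U_+=-U_->0$. Now set $f=0$.

Each orbit lies in a sector $-\mu\le\dot x/x\le\lambda$, where $x$ keeps its sign and $y/x\le\lambda+c_2<0$. As $\gamma\to0$, the stay in the inner region becomes arbitrarily long. The orbits leave through $x=\pm1$ with speeds tending to $\lambda$, at times whose difference tends to zero. By Lemma 4 they then remain in the outer regions, with speed below $0.2$. They come within any prescribed distance of $\pm Z_*$ in a time bounded independently of $\gamma$.

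*Exact return.* Use (2) again. For the lower orbit, $\zeta=Z+Z_*$ obeys $\dot\zeta=A\zeta+ke_1(x_-+1)_+$. Ramp $p$ to near $m$, choose it so that $(x_-+1)_+=h\,q(t-s)$, and ramp it back. Here $q$ is a fixed short positive arch with simple zeros at its ends.

This adds $he^{-sA}w_0$ to $e^{-tA}\zeta$, where $w_0=k\int e^{-tA}e_1q(t)\,dt\ne0$. As $s$ ranges over an interval of length $t_0$, this vector takes every direction. So a small $h\ge0$ cancels $\zeta$ exactly. If $h=0$, omit the step. The upper orbit meanwhile stays in its outer region, and we then correct it in the same way. By (2), $|x|,|y|>0.9$ during both corrections.

*Linearization.* All crossings of $x=\pm1$ are transversal, so the flow map is smooth in the state and the input near these orbits. In the coordinate $z$, it converges in $C^2$ to a tuple of the stated form as $\varepsilon\to0$. Liouville's formula gives

$$\ln\det L_\pm=0.005\,T_{\rm in}-0.465\,T_{\rm out}, \tag{5}$$

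where $T_{\rm in}$ and $T_{\rm out}$ are the times that the orbit spends in the inner and outer regions. As $\gamma\to0$, $T_{\rm in}\to\infty$ while $T_{\rm out}$ stays bounded. Fix $\gamma$ so that both determinants exceed 1. Compactness gives a positive sign margin. ∎

### Undoing the drift

Let $\mathcal G$ consist of the attainable tuples of orientation-preserving affine maps whose linear part depends only on the well. Let $\Gamma\subset GL_2^+\times GL_2^+$ be the semigroup of their linear parts, with the lower well listed first.

**Lemma 7.** *$\Gamma=GL_2^+\times GL_2^+$, and $\mathcal G$ is a group.*

*Proof. Generators.* In Lemma 5, take $\varphi\equiv c/(kt)$ with $c\ge0$ and let $t\to0$. This produces a translation along $e_1$. Waiting for $t_0-s$ before it and $s$ after it turns the translation in any direction. So for every vector $d$, $\mathcal G$ contains

$$\rho^6z+d\ \text{ (lower)},\qquad \rho^6z\ \text{ (upper)}. \tag{6}$$

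Next take an admissible $\varphi$ equal to $s+c$ for $s+c\ge1$. Put $w(t)=k\int_0^te^{sB}e_1\,ds$. Its first component is nonnegative, since

$$(e^{sB})_{11}=\frac{(a+\lambda)e^{\lambda s}-(a-\mu)e^{-\mu s}}{\lambda+\mu}>0 .$$

On any compact set, and for large $c$, we therefore have $\Psi_v^t(z)=e^{tB}z+(v+c)w(t)$. Cancelling the term in $c$ by (6) shows that $\mathcal G$ contains

$$\rho^8\big(e^{tB}\rho^2z+vw(t)\big)\ \text{ (lower)},\qquad \rho^{10}e^{tA}z\ \text{ (upper)}. \tag{7}$$

Thus for $t\ge0$, $\Gamma$ contains

$$(e^{tA},e^{tA}),\qquad \rho^{10}(e^{tB},e^{tA}),\qquad \rho^{10}(e^{tA},e^{tB}). \tag{8}$$

*Interior.* The pairs $(A,A)$, $(B,A)$ and $(A,B)$ generate the Lie algebra $\mathfrak{gl}_2\oplus\mathfrak{gl}_2$. Indeed, their differences give $E_{11}$ in each factor. We then obtain $[E_{11},A]=E_{12}+E_{21}$, and further brackets give $E_{12}-E_{21}$ and $E_{11}-E_{22}$.

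The accessibility theorem [13] states that if some elements generate a Lie algebra, then a fixed finite product of their exponentials covers an open set as the positive times vary. The factors $\rho^{10}$ only rescale this set. So $\Gamma$ has nonempty interior.

*Reduction to scalars.* For any matrix $L$, the trace of $e^{sA}L$ has the form $e^{-\kappa s}(\operatorname{tr}L\,\cos\Omega s+\alpha\sin\Omega s)$. It vanishes in every closed interval of length $\pi/\Omega$. For $L=e^{tB}$ it has a unique zero $s(t)\in(0,\pi/\Omega)$, continuous in $t$.

A traceless $2\times2$ matrix $X$ satisfies $X^4=(\det X)^2\mathrm{Id}$. Taking fourth powers, we find that $\Gamma$ contains a continuous family $Q(t)$ whose lower entry is scalar and whose upper entry is $\rho^{40}e^{4(t+s(t))A}$.

Given $(L_-,L_+)\in\Gamma$, first wait for at most $\pi/\Omega$ to make the lower entry traceless. Then multiply by $Q(t)$, with $t$ in a fixed compact interval, to make the upper entry traceless too. The fourth power of the result is a pair of positive scalars. So the additive semigroup

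$$\Lambda=\{(\ln r_-,\ln r_+):\ r_\pm>0,\ (r_-\mathrm{Id},r_+\mathrm{Id})\in\Gamma\}$$

contains a point within a fixed distance of $2(\ln\det L_-,\ln\det L_+)$. If $(L_-,L_+)$ is interior to $\Gamma$, then so is the resulting scalar pair. Hence $\Lambda$ contains an open ball.

*All scalars occur.* Apply this reduction to the last two families in (8) for large $t$, and to high powers of the tuple in Lemma 6. It gives elements of $\Lambda$ whose directions approach those of

$$(0.005,-0.465),\qquad(-0.465,0.005),\qquad\text{a vector with positive entries}.$$

These directions positively span $\mathbb R^2$, so three elements of $\Lambda$ do too. Their nonnegative integer combinations come within a fixed distance of every point. Repeated sums of the open ball contain balls of any radius. Hence $\Lambda=\mathbb R^2$.

An interior scalar pair of $\Gamma$ now has its inverse in $\Gamma$. So $\Gamma$ contains a neighbourhood of the identity, and is the whole connected group.

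Finally, given $G\in\mathcal G$, choose $G'\in\mathcal G$ so that $G'G$ has linear part $-\mathrm{Id}$ in both wells. It is a point reflection in every cell, so its square is the identity. Thus $G^{-1}=G'GG'\in\mathcal G$. ∎

**Lemma 8.** *Every tuple of smooth orientation-preserving embeddings of the plane is attainable.*

*Proof.* Let $\mathcal C$ be the set of tuples of smooth, globally Lipschitz vector fields whose flows are attainable for all positive times. It is a convex cone by the Lie–Trotter formula, which converges in $C^1$ on compact sets. Within this class of fields, $\mathcal C$ is closed under $C^1$ limits on compact sets. It is also closed under conjugation by $\mathcal G$.

By Lemma 7, $\mathcal C$ contains $\pm Az$, acting in all cells, and the powers of $\rho$ in Lemma 5, (6) and (7) can be removed. Subtract $Az$ where it occurs. Then $\mathcal C$ contains the following fields in the lower cells, with zero in the upper cells:

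$$e_1\varphi(z_1+v)\ \ (\varphi\text{ admissible}),\qquad \pm e_1,\qquad \pm e_1(z_1+v).$$

Conjugating the last by $-\rho\,\mathrm{Id}$ gives $\pm e_1(z_1-v/\rho)$. So $\pm ve_1$ and $\pm z_1e_1$ lie in $\mathcal C$. In particular, every shift $z_1\mapsto z_1+\alpha v+\alpha'$ of the lower cells lies in $\mathcal G$.

Such a shift gives the fields $e_1\varphi(z_1)$. Scaling and adding affine terms gives $e_1\psi(z_1)$ for every convex $\psi$ with $\psi''$ compactly supported. Conjugation by $-\rho\,\mathrm{Id}$ gives the concave functions of this kind. Every $\psi\in C_c^\infty$ is a sum of one of each, so $\mathcal C$ contains $e_1\psi(z_1)$ for all $\psi\in C_c^\infty$.

Shifting again gives $e_1\psi(z_1+n(v-v_0))$. As $n\to\infty$, this tends to $e_1\psi(z_1)$ in the lower cell with level $v_0$, and to zero in all other cells.

Conjugation by $\mathcal G$ now gives every field $e\,\psi(\ell\cdot z)$ with $\ell\cdot e=1$ in this single cell. Linear combinations remove the condition on $e$. The powers $(\ell\cdot z)^j$ span the polynomials, and polynomials are $C^1$-dense on compact sets. The upper cells follow by symmetry. So $\mathcal C$ contains every tuple of fields in the class.

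An orientation-preserving embedding $F$ is isotopic to the identity: use $tF(0)+(F(tz)-F(0))/t$, and then join $DF(0)$ to $\mathrm{Id}$. On a compact disc, $F$ therefore agrees with the flow of a compactly supported time-dependent field. That flow is a $C^1$ limit of compositions of autonomous flows. ∎

## Analytical Verification: Constructing the Gate

Let $\mathbb D$ be the closed unit disc and $K$ the closed disc of radius 4. We use Plykin's example and its structural stability [14,15] in the following form.

> There is a smooth orientation-preserving embedding $\Pi$ of $\mathbb D$ into its interior such that every $C^1$-close smooth map has a uniformly hyperbolic, mixing attractor of positive entropy. This attractor attracts all of $\mathbb D$ except three repelling fixed points.

An even iterate of the usual example on a disc with three holes, with each hole filled by a source, has these properties. Purpose-built flows with such attractors were given by Kuznetsov [16]. We extend $\Pi$ to an embedding of the plane whose image has closure inside the interior of $\mathbb D$.

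*Proof of Theorem 1.* Fix a small $\delta>0$, depending only on $\Pi$. One period of the drive has four stages, and each accepts any $z\in K$.

*Stage 1: the upward hop.* Choose $M$ larger than $|z_1+v|+2$ along all forward orbits of $\dot z=Az$ from $|z|\le5$. Let $e_u=(1,\lambda+c_2)$ be the unstable eigenvector of $B$, and take $R$ large compared with $M$.

By Lemma 8, there is a move within $\delta$ of the following tuple. In lower cells with prescribed output 1, it is the translation by $\rho^{-2}Re_u$. In all other cells it is the identity. After this move, ramp $p$ to $m-\varepsilon M$, keep it there for a multiple of $t_0$, and ramp it back.

States that were not translated stay in their outer regions during the ramps and the wait. They follow $\dot z=Az$ and keep their output signs.

During the first ramp, translated states can be in the inner region only for a time that tends to zero with $\varepsilon$. They therefore finish the ramp within distance 1 of $Re_u$. During the wait they obey (3) with $P=-M$. For large $R$ they remain in $z_1+v>M$, where

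$$\dot z=Bz+k(v-M)e_1 .$$

Their unstable coordinate lies between constant multiples of $e^{\lambda t}$, and their stable coordinate stays bounded. So they reach $x=1$ after time $\lambda^{-1}\ln(1/\varepsilon)+O(1)$, with speed $2\lambda+O(\varepsilon)$.

The upper equilibrium is now at $x=1+2m+O(\varepsilon)$. The ensuing motion is therefore twice the solution of Lemma 4, up to $O(\varepsilon)$. The entry is transversal and the bound in that lemma is strict, so these states remain in $x>1$. A wait of $(\lambda^{-1}+\kappa^{-1})\ln(1/\varepsilon)+O(1)$ brings every state into $\frac12\mathbb D$ in its new cell.

*Stage 2: the downward hop.* This is the mirror image of Stage 1, applied to upper cells with prescribed output 0.

Call a cell *correct* if its well agrees with the table, or if its table entry is hold. Every state is now in the correct cell required by the table. States that began in a correct cell have not hopped. In such a cell, the map $F$ of the first two stages satisfies

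$$DF=r\,(\mathrm{Id}+O(\delta))\quad\text{on }\mathbb D, \tag{9}$$

where $r$ is a power of $\rho^2$ and $\ln(1/r)$ has order $\ln(1/\varepsilon)$.

*Stage 3: restoring the scale.* We undo the contraction $r$ using a finite list of moves that is independent of $\varepsilon$.

Consider data consisting of a point $c\in\mathbb D$ and a matrix $J$ with $\|J-\mathrm{Id}\|\le\delta$ for each correct cell. In each cell, choose an embedding of the plane into $\frac12\mathbb D$, with derivative $2J^{-1}$ at $c$ if the cell is correct. Lemma 8 gives a move $\Phi$ with

$$\Phi(K)\subset\tfrac34\mathbb D,\qquad \|\tfrac12D\Phi(c)J-\mathrm{Id}\|\le\delta .$$

With a close enough approximation, the same move works for all nearby data and all small $\varepsilon$. By compactness, finitely many moves cover all data.

Start from $c_0=F(0)$ and $J_0=\mathrm{Id}$. Choose $\Phi_n$ from the list to suit the data $(c_n,J_n)$, and set

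$$c_{n+1}=\Phi_n(c_n),\qquad J_{n+1}=\tfrac12D\Phi_n(c_n)J_n .$$

These choices are made in advance for all cells together, so the circuit needs no feedback.

For $z\in\mathbb D$, let $z_n$ be the image of $F(z)$ after $n$ moves, and put $u_n=(2^nJ_n)^{-1}(z_n-c_n)$. Then $u_{n+1}=G_n(u_n)$, where $G_n(0)=0$ and $DG_n(0)=\mathrm{Id}$. The second-derivative bounds for the finite list give

$$\|DG_n(u_n)-\mathrm{Id}\|\le C_12^n|u_n|,$$

with $C_1\ge1$ independent of $n$ and $\varepsilon$.

Put $r_0=\delta/C_1$, and stop when $r'=2^nr$ lies in $(r_0/2,r_0]$. As long as $|u_j|\le2r$, the derivative errors sum to at most $2C_12^nr\le2\delta$. By (9) and induction, $Du_j=r(\mathrm{Id}+O(\delta))$ and $|u_j|\le2r$ for all $j\le n$. Hence $z\mapsto(z_n-c_n)/r'$ is $O(\delta)$-close to the identity in $C^1(\mathbb D)$, with an absolute implied constant.

*Stage 4: folding.* Apply a move that is within $\delta$ in $C^1(K)$ of $z\mapsto\Pi((z-c_n)/r')$ in each correct cell. The data $(c_n,r')$ lie in a fixed compact set, so a second finite list suffices. This move sends $K$ into the interior of $\mathbb D$.

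*The assertions.* The period consists of two logarithmic waits, their ramps, and $O(\ln(1/\varepsilon))$ moves from fixed finite lists. This gives the bounds on $T$ and $|f|$, and a common margin $\delta_0$.

Each period ends with $z\in\mathbb D$. A change of input shifts $z$ by at most $2|(1,c_1)|<2.3$, so the next period starts inside $K$. The allowed initial states also lie inside $K$. The construction therefore applies to every period of every stream.

In a correct cell, the period map on $\mathbb D$ is $O(\delta)$-close to $\Pi$ in $C^1$. For small $\delta$, this proves (ii).

At a repelling fixed point, the period map has determinant greater than 1. Its orbit spends both waits in an outer region. By Liouville's formula, as in (5), the waits together last at most $(0.005/0.465)T$. So Stages 1 and 2 finish before $T/2$ when $\varepsilon$ is small. Stages 3 and 4 preserve the output signs, as do Stages 1 and 2 for states that do not hop. This proves (i). ∎

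## Influence of Noise

The gate tolerates noise on the scale of its input, although Stage 3 magnifies small separations by a power of $1/\varepsilon$. The reason is that each move in that stage also traps the whole disc $K$.

**Theorem 9.** *There are $c,C'>0$, independent of $\varepsilon$, such that the output claims of Theorem 1(i) hold with a fixed positive margin under arbitrary disturbances of size at most $c\varepsilon$ in both equations. If instead Gaussian white noise $D\eta(t)$ is added to the $y$-equation, then for every input stream*

$$\Pr(\text{some error in }n\text{ periods})\le C'nT\exp(-c\,\varepsilon^2/D^2).$$

*Proof.* Equation (1) is globally Lipschitz, and the moves and ramps have bounded duration. A disturbance of size $c\varepsilon$ therefore changes $z$ by $O(c)$ over each of them. All the disc inclusions above have room to spare, so these errors do not accumulate.

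During a wait, the stable linear system also responds by $O(c)$. For a hopping state in the inner region, the disturbance only changes the bounded inhomogeneous term. The growth estimates, the arrival speed $2\lambda+O(\varepsilon)$ and the capture are unaffected. This proves the first claim for small $c$.

For white noise, put $\nu(t)=D\int_0^te^{(t-s)A}e_2\,dW_s$, where $e_2=(0,1)$ and $W$ is Brownian motion. Then $(x,y)-\nu$ solves Eq. (1) with a disturbance of size at most $k|\nu|$. No error occurs while $|\nu|\le c\varepsilon$.

On every unit time interval, the Gaussian process $\nu/D$ has uniformly bounded variance and expected supremum. The Borell–TIS inequality [17] bounds the probability that $|\nu|$ exceeds $c\varepsilon$ there by $C'\exp(-c'\varepsilon^2/D^2)$. Sum over the intervals, and decrease $c$ if necessary. ∎

This is a result on noise tolerance. It does not establish Logical Stochastic Resonance [1,18], in which noise is needed for the gate to work.

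## Conclusion

With a suitably shaped periodic drive, chaotic attractor hopping in the unmodified Murali–Lakshmanan–Chua circuit realizes every truth table and every set/reset/hold table. It needs no third output region and no nonlinear processing of the inputs. The attractors are uniformly hyperbolic, the complementary output is retained, and the gain is unbounded at a latency of optimal order.

Beyond threshold functions, bounded latency requires a restriction on the initial state. It remains open how the constants grow with the number of inputs, and whether a drive with few harmonics can achieve the same results.
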